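\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{mainclly}[mainthm]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{rmk}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\de}{\delta}
\newcommand{\si}{\sigma}
\newcommand{\hK}{\widehat K}
\newcommand{\hS}{\widehat S}
\newcommand{\hY}{\widehat Y}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\diam}{diam}

\title[Transitive Shadowable Flows With Hyperbolic Singularities]{Transitive Flows With Hyperbolic Singularities and the Shadowing Property}
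\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{MSC: 37C10, 37C50. Keywords: flows, shadowing property, hyperbolic singularities, transitivity.}

\begin{document}

\begin{abstract}
Arbieto, L\'opez, Rego and S\'anchez proved that a chain-recurrent flow on a closed manifold cannot have the shadowing property if it has a hyperbolic singularity of stable or unstable index one. We prove that every other saddle index is possible, on every manifold. Given $s,u\geq2$ and $1\leq r<\infty$, each closed connected manifold of dimension $s+u$ carries a transitive $C^r$-flow which has the shadowing property on the whole manifold and a hyperbolic singularity of stable index $s$. The flow has only one other singularity.
\end{abstract}

\maketitle

\section{Introduction}

A flow has the shadowing property if every approximate orbit with small enough errors stays close to a true orbit, after a change of time. Hyperbolic sets have this property, but it tends to fail when recurrent regular orbits accumulate on a singularity. Komuro \cite{Ko} discovered this for geometric Lorenz attractors. Wen and Wen \cite{WW} proved it for all non-trivial singular-hyperbolic chain-transitive sets containing a singularity.

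Arbieto, L\'opez, Rego and S\'anchez \cite{ALRS} found an obstruction which involves only the singularity. They showed that a chain-recurrent set with an attached hyperbolic singularity of stable or unstable index one is never shadowable, and they conjectured that the index plays no role. Murakami \cite{Mu} disproved the conjecture for proper subsets. He constructed a $C^\infty$-flow on the four-sphere whose chain-recurrent set is shadowable and has an attached hyperbolic singularity of index two. The non-trivial part of that set is a suspended horseshoe with one periodic orbit collapsed, and only pseudo-orbits inside the chain-recurrent set are traced. See \cite{JOR} for a recent account of the subject.

This leaves the global problem, in which the whole manifold is chain-recurrent and every pseudo-orbit has to be traced. To our knowledge it was not even known whether a flow with the global shadowing property can have a hyperbolic singularity attached to its chain-recurrent set. There is a good reason to doubt it. A homoclinic loop of a hyperbolic singularity is never a transverse intersection, yet shadowing demands such a loop along every sufficiently accurate pseudo-orbit that starts and ends at the singularity. In Murakami's example an invariant hypersurface supplies the loops. In a transitive flow they have to be dense.

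In this paper we show that these demands can be met, and we determine exactly which indices occur. The results are stated in the next section.

\section{Statement of the Results}

Throughout, $M$ is a closed connected Riemannian manifold of dimension $n$, and $X_t$ is the flow of a vector field $X$. A \emph{$\de$-$1$-pseudo-orbit} is a sequence $(x_i,t_i)$ with $t_i\geq1$ and $d(X_{t_i}(x_i),x_{i+1})\leq\de$. Put $s_0=0$ and $s_{i+1}=s_i+t_i$. The pseudo-orbit is \emph{$\eps$-shadowed} if there are $y\in M$ and an increasing homeomorphism $h$ of $\R$, with $h(0)=0$, such that
$$d(X_{h(t)}(y),X_{t-s_i}(x_i))\leq\eps\qquad\text{for }t\in[s_i,s_{i+1}).$$

\begin{definition}
$X$ has the \emph{global shadowing property} if for every $\eps>0$ there is $\de>0$ such that every $\de$-$1$-pseudo-orbit in $M$ is $\eps$-shadowed.
\end{definition}

This is the notion used in \cite{ALRS}, also known as oriented shadowing. We call $X$ \emph{chain-recurrent} if for every $\de>0$ each point lies on a closed $\de$-$1$-pseudo-orbit. We call it \emph{transitive} if for any two non-empty open sets some forward orbit goes from the first to the second. The global form of the known obstruction is the following.

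\begin{theorem}[{\cite[Theorem B]{ALRS}}]\label{old}
A chain-recurrent $C^1$-vector field on $M$ with a hyperbolic singularity of stable or unstable index one does not have the global shadowing property.
\end{theorem}

Our main result is its converse.

\begin{mainthm}\label{main}
Let $n=s+u$ with $s,u\geq2$, and let $1\leq r<\infty$. There is a $C^r$-vector field $X$ on $M$ such that:
\begin{enumerate}
\item $X$ has the global shadowing property;
\item $X$ is transitive and chain-recurrent;
\item $X$ has exactly two singularities: a hyperbolic singularity $\si$ of stable index $s$, and a degenerate singularity $\si_*$.
\end{enumerate}
\end{mainthm}

\begin{mainclly}\label{iff}
Let $1\leq r<\infty$ and $0\leq s\leq n$. Then $M$ carries a chain-recurrent $C^r$-vector field with the global shadowing property and a hyperbolic singularity of stable index $s$ if and only if $2\leq s\leq n-2$.
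\end{mainclly}

\begin{rmk}
The degenerate singularity cannot be removed in this generality. If $n=4$ and all singularities of a chain-recurrent shadowable flow are hyperbolic, then they all have index two by Corollary \ref{iff}. The Poincar\'e--Hopf theorem then forces the Euler characteristic of $M$ to be non-negative.
\end{rmk}

The idea of the proof is as follows. We construct an increasing sequence of compact invariant sets, each of which traces all pseudo-orbits with a prescribed accuracy. Each set is a one-dimensional hyperbolic set with a periodic orbit collapsed to $\si$. It lies in a strongly attracting submanifold $S$, inside which the loops are transverse. Every orbit outside the set meets a small ball around $\si_*$, the \emph{hole}, where we may change the flow freely. To obtain the next set we connect, through the hole, the orbits that enter it with those that leave it. The difficulty is that the orbits leaving the hole need not lie in $S$, and may pass arbitrarily close to $\si$ infinitely often. We first replace them by orbits that stay away from $\si$, and then push these into $S$ by a $C^r$-small perturbation.

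Several ingredients have earlier sources. Collapsing a periodic orbit to a saddle is Murakami's idea \cite{Mu}, although we need a different local model. Pilyugin and Tikhomirov \cite{PT} used complex eigenvalues to shadow across a non-transverse connection. Koropecki and Pujals \cite{KP} obtained shadowing from a sequence of increasingly fine horseshoes. Blocking orbits by disjoint transverse discs goes back to Wilson \cite{Wi}.

Section \ref{prel} contains standard tools and the local model. Section \ref{adm} introduces the invariant sets, and Section \ref{holes} treats the orbits leaving the hole. Theorem \ref{main} and Corollary \ref{iff} are proved in Section \ref{proofs}.

\section{Preliminaries}\label{prel}

\textit{Basic Setting.}
Fix $s,u,r$ as in Theorem \ref{main}, and an integer $N$ which is very large in terms of $r$ and $n$. The positive constants $C,c$ may depend on all the objects already fixed. The positive constants $C_r,c_r$ depend only on $r$ and $n$.

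A \emph{$\de$-curve} of a vector field $Y$ is a piecewise $C^1$ curve with $|\gamma'-Y(\gamma)|\leq\de$. Two curves \emph{$\eps$-follow} each other if they are uniformly $\eps$-close after an increasing change of parameter. Smoothing the jumps of a $\de$-$1$-pseudo-orbit gives a $C\de$-curve, and sampling a $\de$-curve gives a $C\de$-$1$-pseudo-orbit. To prove shadowing it is therefore enough to follow $\de$-curves defined on $\R$ by orbits.

\medskip
\textit{Standard Tools.}
We use invariant manifolds, cone fields and the $\lambda$-lemma \cite{FH,HPS}, together with three standard facts.

\begin{enumerate}
\item[(H1)] A curve close to a locally maximal non-singular hyperbolic set, with small errors and jumps, is closely followed by an orbit of the set. If the curve is a true orbit on $[t-T,t+T]$, the distance at time $t$ is exponentially small in $T$ \cite{FH}.
\item[(H2)] If the Lyapunov exponents of all invariant measures on a compact invariant set are less than $b$, then the derivative is at most $Ce^{bt}$ along all orbit segments close to the set. This also applies to continuous invariant subbundles \cite{SS}.
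\item[(H3)] If a non-singular hyperbolic set has entropy less than $b$, then so do all compact invariant sets in a small neighborhood of it. This follows from expansiveness and the variational principle \cite{FH}.
\end{enumerate}

A closed set of Hausdorff dimension less than $2$ does not disconnect a connected open subset of $M$, because $n\geq4$. We also use the following consequences of the disc theorem \cite{Hi}. Finitely many disjoint closed discs in a connected open set lie in a smooth closed ball in that set. The ball can be shrunk around any prescribed point by a compactly supported diffeomorphism. Finally, two small disjoint transverse $(n-1)$-discs can be joined inside the open set by a flow box, by changing the vector field near the box. Its holonomy can be any given diffeomorphism, possibly composed with a given reflection.

\medskip
\textit{The Local Model.}
Let $\chi:\R\to[0,1]$ be smooth, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Take coordinates $(\xi,x,w,y)\in\R\times\R^{s-1}\times\mathbb C\times\R^{u-2}$ centered at $\si$. For $\xi w\neq0$ define the \emph{phase}
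$$\psi=(\operatorname{sgn}\xi,\ \arg w+\log|\xi|)\in\{\pm1\}\times\R/\pi\Z.$$
Given a smooth $\R^{s-1}$-valued function $g$ of the phase, put
$$G=|\xi|^N\chi\Big(\frac{|w|}{|\xi|}\Big)g(\psi),\qquad
R_g=2|\xi|^{N-1}|w|\,\chi'\Big(\frac{|w|}{|\xi|}\Big)\chi\Big(\frac{|x|^2+|y|^2}{|\xi|}\Big)g(\psi),$$
with $R_g=0$ if $\xi w=0$. The model is
\begin{equation}\label{model}
\dot\xi=-\xi,\qquad \dot x=-Nx+R_g,\qquad \dot w=(1+i)w,\qquad \dot y=y.
\end{equation}
It is $C^{N-1}$, it is smooth off $\si$, and $\si$ is hyperbolic of stable index $s$. The phase is a first integral. Wherever $|x|^2+|y|^2\leq|\xi|$ or $\chi'(|w|/|\xi|)=0$, direct computation gives
\begin{equation}\label{decay}
\tfrac{d}{dt}(x-G)=-N(x-G).
\end{equation}

The \emph{tube} is the quotient of $\R^3\times\R^{u-2}$ by $(\xi,\eta,\varphi,y)\sim(\xi,-\eta,\varphi+\pi,y)$, with the flow
$$\dot\xi=-\xi,\qquad\dot\eta=\eta,\qquad\dot\varphi=1,\qquad\dot y=y.$$
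It contains the hyperbolic periodic orbit $P=\{\xi=\eta=y=0\}$. Define $\psi$ and $G$ on the tube with $\varphi,|\eta|$ in place of $\arg w,|w|$, and let $G=0$ if $\xi=0$. Set
$$\Pi(\xi,\eta,\varphi,y)=(\xi,\,G,\,\eta e^{i\varphi},\,y).$$
This Lipschitz map collapses $P$ to $\si$. By \eqref{decay}, near $P$ it takes the tube flow to \eqref{model} on $\{|\eta|<|\xi|\}$, on $\{|\eta|>2|\xi|\}$ and on each sector $\{|y|\leq C|\eta|\}$. At a point of $W^u(P)$ it is an immersion if and only if $\eta\neq0$. At a point of $W^s(P)\setminus P$ it is an immersion if and only if $dg(\psi)\neq0$.

The letter $V$ always denotes a small box $\{|\xi|,|x|,|(w,y)|<c\}$. A curve on a half-line is \emph{unending} if it lies outside $V$ at arbitrarily remote times.

\section{Admissible Sets}\label{adm}

From now on $Y$ is smooth off $\si$ and has the form \eqref{model} near $\si$.

\begin{definition}
A compact invariant set $K\ni\si$ is \emph{admissible} if the following holds. There are a $(u+1)$-manifold $\hS$, a smooth vector field $\hY$ on it and a map $\Pi:\hS\to M$, which agree with the tube near $P$. There is also a compact invariant set $\hK\supset P$ such that:
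\begin{enumerate}
\item[(A1)] $\Pi(\hK)=K$ and $\Pi$ is injective on $\hK\setminus P$. Near each point of $\hK\setminus P$ it is a smooth immersion taking $\hY$ to $Y$.
\item[(A2)] $\hK$ is a locally maximal non-singular hyperbolic set with $\dim E^s=1$ and entropy less than $1/5$. Its non-zero Lyapunov exponents have modulus in $(1/2,2)$. The exponents of $Y$ on $K$ lie in $(-2N,2)$.
\end{enumerate}
By (A1), $\Pi$ embeds a neighborhood of $\hK\setminus\Pi^{-1}(V)$. We identify this neighborhood with its image $S$. Near $K\setminus V$ we use tubular coordinates $(z,\zeta)$, where $z$ is the projection to $S=\{\zeta=0\}$. Near $W^u_{loc}(\si)$ we take $\zeta=x$. The last requirement is:
\begin{enumerate}
\item[(A3)] $|\zeta(Y_t(q))|\leq Ce^{-Nt/2}|\zeta(q)|$ for every orbit segment close to $K$ whose ends lie outside $V$.
\end{enumerate}
\end{definition}

Shrinking $V$ only changes the constants. Consider an orbit that enters $V$ near $K\cap W^s(\si)$ and leaves it, after a long time $\tau$, near $K\cap W^u(\si)$. By (A1), $|w|\geq c$ on exit. Hence $|y|\leq C|w|$ throughout, $|w|\geq ce^{-\tau}$ on entry, and \eqref{decay} applies. On entry, the phase differs from that of the projection to $S$ by at most $C|\zeta|/|w|$. Thus $|x-G|\leq Ce^\tau|\zeta|$ there. On exit $G=0$. So (A1) alone gives
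\begin{equation}\label{passage}
|\zeta_{\rm out}|\leq Ce^{-(N-1)\tau}|\zeta_{\rm in}|.
\end{equation}

\begin{lemma}\label{basic}
Let $K$ be admissible.
\begin{enumerate}
\item[(a)] An orbit segment close to $K$, which starts in $S$ and ends outside $V$ or converges to $\si$, is the image of an orbit segment close to $\hK$. If the past of a point outside $V$ stays close to $K$, then $\zeta=0$ there. The set $K$ is isolated.
\item[(b)] $K$ has Hausdorff dimension less than $2$. On a $(u-1)$-disc in $\hS$ transverse to the weak stable manifolds, the points whose future stays close to $\hK$ form a set of box dimension less than $1$. The same holds for arcs and reversed time.
\item[(c)] Along orbit segments close to $K$ or $\hK$, for $t\geq0$ and $k\leq r+3$,
$$\|D^kY_t\|\leq Ce^{2kt},\qquad\|DY_{-t}\|\leq Ce^{2Nt},\qquad\|D\hY_{\pm t}\|\leq Ce^{2t}.$$
\item[(d)] For every $\rho>0$ there are $\de,d>0$ with the following property. Every $\de$-curve that stays $\de$-close to $K$ is $\rho$-followed by the image of a $\rho$-curve $\rho$-close to $\hK$, and also by an orbit segment in $K$. If the curve is unending and its endpoint is outside $V$, the half-orbit can be chosen at distance at least $d$ from $\si$.
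\end{enumerate}
\end{lemma}

\begin{proof}
(a) The first assertion follows from (A1) and the properties of $\Pi$ in the sectors. A past close to $K$ either converges to $\si$, and then lies in $\{\xi=x=0\}$, or leaves $V$ at arbitrarily early times, and then (A3) gives $\zeta=0$. Hence full orbits close to $K$ lift to orbits close to $\hK$, which lie in $\hK$.

(b) By (A2), the set in the disc is covered by $Ce^{t/5}$ Bowen balls of diameter $Ce^{-t/2}$. Its dimension is thus at most $2/5$. Two-sided Bowen balls give the bound $4/5$ for cross-sections of $\hK$.

(c) Use (H2), and the variational equations for the higher derivatives.

(d) Away from a very small neighborhood of $\si$, lift the curve by $z$. A finite visit to that neighborhood begins close to an orbit in $K\cap W^s(\si)$ and ends close to an orbit in $K\cap W^u(\si)$. Replace the visit by the lifts of these two orbits. Both are asymptotic to $P$, so they can be joined with a small error after a time bounded in terms of $\rho$. Replace an infinite visit by one such orbit, or by $P$. Now apply (H1). The bound on the time spent near $P$ gives $d$.
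\end{proof}

By the \emph{phases of $K$} we mean the phases of the orbits in $\hK\cap W^s(P)\setminus P$. They form a compact nowhere dense set, by (b). The next lemma lets us use new phases.

\begin{lemma}\label{phase}
Let $K$ be admissible, and let $g_1$ be smooth with support disjoint from the phases of $K$. Put $Y^d=Y+\chi(|\xi|/d)R_{g_1}\partial_x$. Then $Y^d\to Y$ in $C^r$ as $d\to0$. For small $d$ we have $Y^d=Y$ on $K$, and $K$ is admissible for $Y^d$, with $g+g_1$ in place of $g$. It has an isolating neighborhood independent of $d$.
\end{lemma}

\begin{proof}
The perturbation has $C^r$-norm $O(d^{N-r})$. Consider a passage through $V$, close to $K$, that meets its support. It has duration $\tau\geq|\log d|-C$ and phase in the support of $g_1$. Therefore $|\zeta_{\rm in}|\geq c|w_{\rm in}|\geq ce^{-\tau}$. In particular no orbit in $S$ close to $K$ makes such a passage.

The perturbation adds to \eqref{decay} a term $O(|\xi|^N)$ during a bounded time, so $|\zeta_{\rm out}|\leq Ce^{-N\tau}$. Thus \eqref{passage} holds uniformly in $d$. Cut an orbit segment at these passages, and apply the old (A3) to the remaining pieces. The constant lost at each cut is absorbed by \eqref{passage}, since $\tau$ is large. So (A3) holds uniformly in $d$, and the proof of Lemma \ref{basic}(a) gives the isolating neighborhood. Finally, replacing $g$ by $g+g_1$ very near $P$ does not change the germ of $\Pi$ at the points of $\hK\setminus P$.
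\end{proof}

A \emph{station} is a periodic orbit $\Gamma$ near which $Y$ is the product of a rotation with the linear field
$$-I_1\oplus I_{u-1}\oplus(-NI_{s-1}).$$
Its manifold $S$ is obtained by setting the last $s-1$ coordinates to zero. Adding a station to an admissible set gives an admissible set.

An orbit outside $K$ is a \emph{good connection} if three conditions hold.
\begin{itemize}
\item Each of its ends is the image of a half-orbit of $\hY$ converging to $\hK$, along which $\Pi$ is an immersion taking $\hY$ to $Y$.
\item The flow carries the germ of $\Pi(\hS)$ at the negative end onto the germ at the positive end.
\item Inside this germ, the weak unstable manifold of the negative end is transverse to the weak stable manifold of the positive end.
\end{itemize}

\begin{lemma}\label{complete}
Let $K$ be admissible and contain a station $\Gamma$. Let $H$ be the union of $K$ with a compact family of good connections, each having an end at $\Gamma$. Assume that their ends and germs vary continuously, and that they converge uniformly to $K$. Then $H$ is contained in an admissible set.
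\end{lemma}

\begin{proof}
Shrink $\hS$ and attach to it the germs along the connections. This gives a manifold containing a lift $\widehat H$ of $H$ that satisfies (A1). By transversality, $\widehat H$ is hyperbolic. Its invariant measures are carried by $\hK$. By (H2) and (H3), the maximal invariant set $\widehat H^+$ in a small closed neighborhood of $\widehat H$ satisfies the entropy and exponent bounds in (A2).

As in Lemma \ref{basic}(b), cross-sections of $\widehat H^+$ are totally disconnected. Choose finitely many transverse discs that meet all its orbits and whose boundaries miss it. In the resulting section of $\widehat H^+$, choose a small closed and open neighborhood of the section of $\widehat H$. The orbits that cross only this neighborhood form a locally maximal set $\hK'\supset\widehat H$.

Away from $P$, condition (A1) for $\hK'$ follows by continuity. Near $P$, its orbits enter the tube near $\widehat H\cap W^s(P)$ and leave near $\widehat H\cap W^u(P)$. So they lie in a sector, and (A1) holds there too.

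To prove (A3), take an orbit segment close to $H$. Cut out its stays of duration $\tau>L$ in $V$ or in the linear neighborhood of $\Gamma$. Each stay multiplies $|\zeta|$ by at most $Ce^{-(N-1)\tau}$. Every new connection has an end at $\Gamma$. Hence each remaining piece consists of at most two intervals of bounded length and one interval on which the old (A3) applies, with constants independent of $L$. For large $L$ the stays absorb these constants.
\end{proof}

\begin{definition}
A pair $(Y,B)$ is \emph{admissible} if $B$ is a smooth closed ball, and the orbits avoiding $\inte B$ form an admissible set $K$ disjoint from $B$. We call $B$ the \emph{hole}.
\end{definition}

\begin{lemma}\label{block}
Let $K$ be admissible. Let $W_0$ be a compact subset of a connected open set $W\not\ni\si$, and suppose that every orbit avoiding $\inte W_0$ lies in $K$. After a perturbation supported in $W\setminus K$, there is a ball $B\subset W\setminus K$ such that $(Y,B)$ is admissible with set $K$.
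\end{lemma}

\begin{proof}
The zeros other than $\si$ form a compact subset of $\inte W_0\setminus K$. Perturb there to make them finite in number. The maximal invariant set in $(M\setminus\inte W_0)\cup K$ is $K$, and $K$ is isolated. So the same is true of $(M\setminus\inte W_0)\cup\overline O$, for a small open neighborhood $O$ of $K$.

Remove small balls around the zeros from $W_0\setminus O$, and cover the rest by finitely many flow boxes in $W\setminus K$. There are finitely many disjoint transverse discs meeting every orbit through this compact set. Indeed, treat the boxes in turn. Each orbit segment of a box meets the earlier discs in finitely many points, so a small new disc can be placed across it at another level, and finitely many of these suffice. Since $W\setminus K$ is connected, it contains a ball $B$ whose interior contains the discs and the small balls. An orbit avoiding $\inte B$ avoids $W_0\setminus O$, and so lies in $K$.
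\end{proof}

\section{Orbits Leaving the Hole}\label{holes}

Fix an admissible pair $(Y,B)$. Let $Z^+$ and $Z^-$ be the compact sets of points whose future, respectively past, avoids $\inte B$. Then $Z^+\cap Z^-=K$. We often use the following consequence of compactness. For small $\de$, a $\de$-curve avoiding $\inte B$ is close to $Z^+$ at all times far from its end. It is close to $Z^-$ at all times far from its beginning, and at all times following a moment when it is very close to $K$.

The first lemma replaces unending curves by orbits that stay away from $\si$. It will be important that these orbits start in the same connected set as the curves.

\begin{lemma}\label{tame}
Let $a\in Z^+\setminus K$ and $\eps>0$. There are a connected open neighborhood $U$ of $a$ of diameter less than $\eps$, a compact set $F\subset U$, and $\de>0$, with the following properties.
\begin{enumerate}
\item The forward orbits from $F$ stay at a positive distance from $\si$.
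\item Every unending $\de$-curve that starts in $\overline U$ and avoids $\inte B$ is $\eps$-followed by the forward orbit of a point of $F$.
\end{enumerate}
The same holds for $a\in Z^-\setminus K$, with time reversed.
\end{lemma}

\begin{proof}
Fix $\rho\ll\eps$. An \emph{unstable disc} is a disc in $S$ that is a graph over a ball in $E^u$ and is tangent to a fixed narrow cone about $E^u$. Its radius is the radius of that ball.

\emph{Step 1: discs of a fixed size suffice.} For each $\rho'\leq\rho$ there are $\de',d>0$ such that:

\smallskip
$(*)$ Let $\Delta$ be an unstable disc of radius $\rho'$ centered at a point of $K$ outside $V$. Let $\gamma$ be an unending $\de'$-curve that stays $\de'$-close to $K$ and starts $\de'$-close to the center of $\Delta$. Then every disc that is $\de'$-close to $\Delta$ in $C^0$ contains a point whose forward orbit $C\rho'$-follows $\gamma$ and stays at distance at least $d$ from $\si$.
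\smallskip

Indeed, apply Lemma \ref{basic}(d) with accuracy much smaller than $\rho'$. The weak stable manifold in $\hS$ of the resulting orbit crosses $\Delta$ near its center, at a point whose future stays away from $\si$. By (A2) and (A3), $Y$ is uniformly hyperbolic along orbits close to $K$ that stay a fixed distance from $\si$. So this point has a weak stable manifold in $M$ of dimension $s+1$, of uniform size, and uniformly transverse to $\Delta$. That manifold meets every disc sufficiently close to $\Delta$.

\emph{Step 2: growth of discs.} Suppose $a\notin W^s(\si)$, and write $a(t)$ for its orbit. After a shift of time, $a(t)$ is close to $K$ for $t\geq0$ and $a(0)\notin V$. Fix a large $t_*$. Put $t_0=0$, let $t_{j+1}$ be the first time $t\geq t_j+t_*$ with $a(t)\notin V$, and put $\tau_j=t_{j+1}-t_j$. Call the step $j$ \emph{long} if $\tau_j>Nt_j/100$, and \emph{short} otherwise.

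For large $k$, take the graph $\zeta=\text{const}$ through $a(t_k)$ over an unstable disc of radius $\theta\leq\rho$. We claim the following. If the steps $k,\dots,j-1$ are short, then at time $t_j$ a part of this disc projects onto an unstable disc centered at $z(a(t_j))$, of radius $\min(2^{j-k}\theta,\rho)$. Moreover, this part has stayed within $C\rho$ of $a(t)$ since time $t_k$.

Extend the initial disc to a fixed size and parametrize it by $v$. Let $(z_j(v),\zeta_j(v))$ be the position at time $t_j$. For the parameters that have followed $a$ so far, (A3) gives $|\zeta_j|\leq Ce^{-Nt_j/2}$. By Lemma \ref{basic}(c), this remains true on the ball of radius $e^{-Nt_j/4}$ about such a parameter, and the second derivative there is at most $Ce^{4t_j}$. Taylor's formula yields
$$|\partial_v\zeta_j|\leq Ce^{-Nt_j/5}.$$
Now compare the orbit of $(z_j,\zeta_j)$ with that of $(z_j,0)$, which lifts to $\hS$ by Lemma \ref{basic}(a). For a short step, Lemma \ref{basic}(c) gives
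$$\big|\partial_vz_{j+1}-D\hY_{\tau_j}\partial_vz_j\big|
\leq Ce^{4\tau_j}\big(|\zeta_j||\partial_vz_j|+|\partial_v\zeta_j|\big)
\leq Ce^{-Nt_j/8}|\partial_vz_j|,$$
where $|\partial_vz_j|\geq c$ by induction. Since $t_*$ is large, $D\hY_{\tau_j}$ strictly preserves the unstable cone and expands it by at least $4$. The claim follows by induction.

\emph{Step 3: two configurations.} We construct compact connected sets $A_m\ni a$ and times $T_m$ such that all orbits from $A_m$ stay within $\eps/10$ of the orbit of $a$ until time $T_m$. As $m\to\infty$, one of the following will hold.
\begin{enumerate}
\item[(I)] $Y_{T_m}(A_m)$ is a disc converging to an unstable disc $\Delta\subset Z^-$ of radius $\rho$, centered on $K\setminus V$.
\item[(II)] $Y_{T_m}(A_m)$ converges to $\si$. For each $\kappa\in K\cap W^u(\si)\cap\partial V$, a part of it then reaches, within the model neighborhood, a disc converging to the strong unstable disc of radius $\rho$ at $\kappa$. The convergence is uniform in $\kappa$.
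\end{enumerate}

If $a\in W^s(\si)$, take shrinking $u$-discs through $a$ transverse to $W^s(\si)$. The $\lambda$-lemma gives (II).

If there are finitely many long steps, apply Step 2 after the last one. Choose $\theta$ so small that the earlier history of the disc is close to that of $a$. A subsequence of the resulting discs gives (I).

Suppose there are infinitely many long steps. Take a late one, numbered $k-1$, with duration $\tau$. At time $t_k$ the point $a(t_k)$ is leaving $V$. Start Step 2 there, with $\theta=e^{-300\tau}$. On this disc $x-G=x$ is constant. During the preceding passage $G$ has derivatives at most $Ce^{\tau}$. So \eqref{model} and \eqref{decay} show that going back through the passage enlarges the disc by at most $Ce^{2\tau}$. Going back from there to time $0$ costs at most $Ce^{2Nt_{k-1}}\leq Ce^{200\tau}$. Thus the whole past of the disc is within $Ce^{-98\tau}$ of that of $a$.

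Continue until the next long step $j$. Since $t_j\geq\tau$, we may cut the disc at time $t_j$ down to radius $\theta'=e^{-300t_j}$. Let $A_m$ be the preimage of this disc. Its projected center lies within
$$C(e^{-\tau_j}+e^{-Nt_j/2})\ll\theta'$$
of $W^s(P)$. Hence the projected disc crosses $W^s(P)$ transversally near its center. The tube flow is linear. So for each $\kappa$, a part of the projected disc approximates the strong unstable disc at $\kappa$ after a time $300t_j+O(1)$. The corresponding true orbits differ from these by at most $Ce^{(600-N/2)t_j}$. Letting $k\to\infty$, we obtain (II).

\emph{Step 4: conclusion.} We take $m$ large, then a thin connected neighborhood $U$ of $A_m$, and then $\de$ small. Let $\gamma$ be a curve as in (2).

In case (II), $\gamma$ follows $a$ until it is very close to $\si$. It then leaves $V$ very close to some $\kappa$ as in (II), and stays close to $K$ afterwards. By $(*)$, it is $\eps$-followed by an orbit from $A_m$.

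In case (I), we first use Lemma \ref{basic}(b) to replace $\Delta$ by a concentric disc whose boundary misses $K$, and we restrict $A_m$ accordingly. Choose $\rho'$ much smaller than the distance from $K\cap\Delta$ to $\partial\Delta$. The curve $\gamma$ arrives close to $\Delta\subset Z^-$, and it is close to $Z^+$. So it arrives close to $K\cap\Delta$, and it stays close to $K$ afterwards. Again $(*)$ gives an orbit from $A_m$.

In both cases we let $F$ be the closure of the set of points of $A_m$ so obtained.

\emph{Step 5: reversed time.} Now $\zeta=0$ in the remote past, by Lemma \ref{basic}(a). We use stable arcs in $\hS$ in place of unstable discs, so Step 2 reduces to the hyperbolicity of $\hK$. This gives (I) when $a\notin W^u(\si)$. If $a\in W^u(\si)$, join $a$ by a short path in $W^u(\si)$ to a point $a'$ whose orbit has $w\neq0$ near $\si$. Let $A_m$ be this path together with a shrinking arc through $a'$, tangent to the $\xi$-direction in the image of the tube near $\si$ and carried by the flow. The $\lambda$-lemma at $P$ gives (II). Steps 1 and 4 apply inside $\hS$.
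\end{proof}

We now push the orbits from $F$ into $S$.

\begin{lemma}\label{push}
Let $F\subset Z^+\setminus K$ be compact, with forward orbits at a positive distance from $B\cup\{\si\}$, and let $\eps>0$. There is a vector field $Y'$ arbitrarily $C^r$-close to $Y$, with $Y'-Y$ supported arbitrarily near $K$, such that:
\begin{enumerate}
\item No orbit of $Y$ or $Y'$ whose past avoids $\inte B$ meets the support of $Y'-Y$. In particular $(Y',B)$ is admissible, with the same $K$.
\item There are a $(u-1)$-dimensional submanifold $D$ and a compact set $Q\subset D$ of box dimension less than $1$, arbitrarily near $F$. The forward $Y'$-orbits of distinct points of $Q$ are disjoint. They avoid $B$, stay away from $\si$, and converge uniformly to $K$. Each forward $Y$-orbit from $F$ is $\eps$-followed by one of them.
\item After some fixed time these orbits lie in $S$, and so does the germ of the image of $D$ along them. This germ is transverse in $S$ to the weak stable manifolds.
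\end{enumerate}
For $F\subset Z^-\setminus K$, the time-reversed versions of (2) and (3) hold with $Y'=Y$ and $\dim D=1$.
\end{lemma}

\begin{proof}
\emph{Step 1: choice of orbits.} The orbits from $F$ converge uniformly to $K$ and stay away from $\si$. So the points of $F$ have local weak stable manifolds in $M$, which we call leaves. Fix a large $T_0$. By (A3) and Lemma \ref{basic}(c), the limit
$$\bar b(T_0)=\lim_{t\to\infty}\hY_{T_0-t}\,z(Y_t(b))$$
exists for every point $b$ of a leaf. Its orbit $\bar b(t)$, $t\geq T_0$, lies in $S$ and satisfies
$$d(Y_t(b),\bar b(t))\leq Ce^{-Nt/2}.$$
We call this orbit the \emph{foot} of $b$. It depends continuously on $b$. The points with a common foot form a strong stable manifold, of dimension $s-1$. Hence along an arc in a leaf, transverse to the flow and to these manifolds, the foot moves across the orbits of $S$.

We choose a compact set $Q_0$, contained in finitely many discs transverse to the leaves and meeting the leaf of each point of $F$ very near that point, such that:
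\begin{enumerate}
\item[(i)] no foot of a point of $Q_0$ meets $Z^-$;
\item[(ii)] the feet of distinct points of $Q_0$ are disjoint.
\end{enumerate}

Feet lie in $Z^+$, so (i) says that they are not in $K$. By Lemma \ref{basic}(b), any $b\in F$ can be moved slightly in its leaf to achieve this. The initial point of its foot then has a neighborhood to which nearby feet never return. Near the moved point take a one-parameter family of parallel transverse discs, cutting each nearby leaf in an arc as above. The nearby leaves through $F$ form a compact totally disconnected family, and finitely many such families account for all of $F$.

Treat these families in turn. On each arc, the points whose foot meets $K$ or a previously chosen foot form a closed set. This set is a countable union of compact totally disconnected sets, so it is nowhere dense. Therefore each leaf has a good choice of disc, and this choice stays good on a closed and open set of neighboring leaves. Finitely many choices suffice. Let $D$ be a disjoint union of neighborhoods, in their discs, of the resulting pieces of $Q_0$.

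In reversed time the orbits already lie in $S$ in the remote past. The same selection, with each orbit as its own foot, proves the last assertion of the lemma.

\emph{Step 2: the new curves.} Let $m$ be large. For $v\in D$ within $e^{-3m}$ of $Q_0$ and $t\in[m-1,m+2]$, put
$$\Phi(t,v)=Y_t(v),\qquad\Phi^0(t,v)=Y_{t-m}\big(z(Y_m(v))\big)\in S.$$
Using a fixed cutoff in $t-m$, interpolate along short geodesics to obtain a map $\Phi^1$ equal to $\Phi$ for $t\leq m$ and to $\Phi^0$ for $t\geq m+1$. Let
$$\mathcal E=\partial_t\Phi^1-Y\circ\Phi^1.$$
The distance between $\Phi$ and $\Phi^0$ is $O(e^{-Nm/2})$, and their derivatives up to order $r+2$ are $O(e^{C_rm})$. The interpolation inequality for derivatives gives
$$\|\mathcal E\|_{C^0}\leq Ce^{-Nm/2},\qquad\|\mathcal E\|_{C^r}\leq Ce^{(C_r-c_rN)m}.$$

The map $\Phi^0(m,\cdot)$ parametrizes unstable discs passing within $Ce^{-Nm/2}$ of the feet. Move each point of $Q_0$ inside $D$, by $O(e^{-Nm/2})$, so that its image lies on the weak stable manifold of its foot. Call the resulting compact set $Q$. It has box dimension less than $1$ by Lemma \ref{basic}(b). For $q\in Q$, let $\gamma_q$ be the curve $\Phi^1(\cdot,q)$, continued by the flow of $Y$ in both directions. For $t\geq m/5$ it is within $Ce^{-Nm/10}$ of the foot.

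We claim that if $t\in[m,m+1]$ and $d(\gamma_q(t),\gamma_{q'}(t'))\leq e^{-9m}$, then $q,q'$ lie in the same disc and
\begin{equation}\label{sep}
|t-t'|+d(q,q')\leq C\,d(\gamma_q(t),\gamma_{q'}(t')).
\end{equation}
Indeed, $\gamma_q(t)$ is within $Ce^{-m/2}$ of $K$. By (i) and Lemma \ref{basic}(c), a foot at time $t'$ is at distance at least $ce^{-2t'}$ from $K$. This forces $t'\geq m/5$, so both points are extremely close to their feet. Flow the two feet backward in $S$ for the time $\min(t,t')-T_0$. They stay within $Ce^{-7m}$ of each other. By (ii) and compactness, $|t-t'|+d(q,q')$ is arbitrarily small when $m$ is large. The two curves have therefore been close from the start, and \eqref{sep} follows from the expansion along $D$.

\emph{Step 3: the perturbation.} By \eqref{sep}, near $[m,m+1]\times Q$ the map $\Phi^1$ is an embedding at the scale $e^{-9m}$. Its derivative is bounded below, and its higher derivatives are $O(e^{C_rm})$. Use a partition of unity at a scale $e^{-C_rm}$ to extend $\mathcal E$, from a neighborhood of $[m,m+1]\times Q$, to a smooth vector field supported within $e^{-10m}$ of $\Phi^1([m,m+1]\times Q)$. This multiplies the $C^r$ bound by $Ce^{C_rm}$ and the $C^0$ bound by $C$. Since $N$ is large, the extension tends to zero in $C^r$ as $m\to\infty$. Add it to $Y$ to obtain $Y'$. By \eqref{sep}, the curves $\gamma_q$ are orbits of $Y'$, and (2) and (3) hold.

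Finally, suppose that an orbit as in (1) meets the support. Its past stays close to $K$. By (A3) and the $C^0$ bound on $Y'-Y$, we have $\zeta=O(e^{-Nm/2})$ along that past, away from $\si$. Follow its projection to $S$ backward for a time $m-T_0+O(1)$. By Lemma \ref{basic}(c), it stays within $Ce^{-7m}$ of a foot, and so it comes that close to the initial point of the foot. If this happened for arbitrarily large $m$, some foot would meet $Z^-$, contrary to (i).
\end{proof}

\section{Proof of Theorem A and Corollary B}\label{proofs}

The next proposition is the inductive step.

\begin{prop}\label{step}
Let $(Y,B)$ be admissible with set $K$, and let $\si_*\in\inte B$. Let $B^*\not\ni\si$ be a closed ball containing $B$ in its interior, and put $\eps=\diam B^*$. There are an admissible pair $(Y^1,B^1)$ with set $K^1$, a compact set $W_1\subset B^*$, and $\de>0$, such that:
\begin{enumerate}
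\item $\si_*\in\inte B^1$, $B^1\subset\inte W_1$, and $\diam B^1$ is as small as we wish;
\item $K\subset K^1$, $Y^1=Y$ on $K$, and outside $B^*$ the field $Y^1$ is as $C^r$-close to $Y$ as we wish;
\item every curve $\R\to M$ that is a $\de$-curve of $Y^1$ outside $W_1$ is $10\eps$-followed by an orbit in $K^1$.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1: the region where the flow may be changed.} Choose a ball $B_1\subset\inte B^*$, disjoint from $K$, with $B\subset\inte B_1$. Take $\eps_0>0$ much smaller than $\eps$ and $d(B,\partial B_1)$. We also require that Lemma \ref{basic}(d) and (H1) apply, with accuracy much smaller than $\eps$, to curves near $K$ with errors of order $\eps_0$.

Cover $Z^+\cap B_1$ by finitely many sets $U$ from Lemma \ref{tame}, with accuracy at most $\eps_0$ and closures in $\inte B^*\setminus Z^-$. Cover $Z^-\cap B_1$ in the same way, with closures in $\inte B^*\setminus Z^+$. Let $W$ be the union of all these sets and a thin connected neighborhood of $B_1$, whose closure meets $Z^\pm$ only inside the respective covers. Then $W$ is open and connected, and $\overline W\subset\inte B^*\setminus K$.

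Let $F^\pm\subset W$ be the unions of the corresponding sets $F$. We keep only the points whose half-orbits stay at distance at least $\eps_0$ from $B$. For small $\de$, every unending $\de$-curve that starts in $\overline W$ and avoids $\inte B_1$ starts close to $Z^+$. It is therefore $\eps_0$-followed by an orbit from $F^+$. The same holds for $F^-$ in reversed time.

Apply Lemma \ref{push} to $F^\pm$ with accuracy $\eps_0$. We obtain $Q^\pm\subset D^\pm\subset W$ and a field $Y'$. We take $Y'$ so close to $Y$ that the preceding paragraph applies to $\de$-curves of $Y'$, after decreasing $\de$.

\emph{Step 2: connecting $Q^\pm$.} Let $L$ be the union of $K$, the forward $Y'$-orbits of $Q^+$ and the backward orbits of $Q^-$. These three sets are disjoint, by Lemma \ref{push}(1). The set $L$ is compact and has dimension less than $2$, so $W\setminus L$ is connected. Insert a station $\Gamma$ in a small ball of $W\setminus L$.

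Transport the germ of $S$ along the orbits to $Q^\pm$. Since $Q^\pm$ has dimension less than $1$, generic fine grids miss it. So it is covered by finitely many disjoint small cubes in $D^\pm$. Thicken them to disjoint transverse $(n-1)$-discs that meet $L$ only in $Q^\pm$.

Join small discs centered on distinct orbits of $W^u(\Gamma)$ to the discs at $Q^+$. Use disjoint flow boxes in $W$ that otherwise avoid $L$, with holonomies taking $W^u(\Gamma)$ to $D^+$ and the manifold $S$ of $\Gamma$ to the transported germ. Likewise join the discs at $Q^-$ to $\Gamma$, taking $D^-$ into $W^s(\Gamma)\cap S$ and matching the germs. Reflecting a normal coordinate if necessary fixes the orientations.

The orbits through $Q^\pm$ are now good connections. By Lemma \ref{complete}, they lie with $K\cup\Gamma$ in an admissible set $K_0$. Choose a compact set $W_0\subset W$ whose interior contains $B_1$ and all the changes made in this step.

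\emph{Step 3: long excursions.} An \emph{excursion} is a $\de$-curve of $Y'$ that avoids $\inte B_1$ and whose finite endpoints, if any, lie in $\overline W$. We claim that there are $\ell,\de>0$ with the following property. Every excursion spending more than time $\ell$ outside $V$ is $\eps$-followed by a part of an orbit in $K_0$. Beyond each finite endpoint, this orbit stays in $B^*$ and converges to $\Gamma$.

Otherwise take counterexamples $\gamma_k$ with $\de_k\to0$ and $\ell_k\to\infty$. We treat the case of two finite endpoints. At an infinite end the curve stays close to $K$, and the construction at that end is simply omitted.

Along a subsequence, the initial pieces of $\gamma_k$ converge to a chain of $Y'$-orbits joined at $\si$. The chain starts in $\overline W$ and spends infinite time outside $V$. Rounding its corners gives an unending curve to which Step 1 applies. Thus the orbit of some $q^+\in Q^+$ $3\eps_0$-follows arbitrarily long initial pieces of $\gamma_k$. Similarly, the orbit of some $q^-\in Q^-$ follows the final pieces. Let $\lambda^\pm$ be the orbits of $\hK$ to which these two orbits are asymptotic.

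Fix a large $T$. Follow $\lambda^+$ until a time near $2T$ at which it is outside $V$. Continue along a lift of the middle of $\gamma_k$, given by Lemma \ref{basic}(d). Then follow $\lambda^-$ from a time near $-2T$. By the choice of $\eps_0$ and (H1), this curve is closely followed by an orbit $\kappa$ of $\hK$. Moreover, $\kappa$ passes exponentially close, in $T$, to $\lambda^+(T)$ and to $\lambda^-(-T)$.

Now come from $\Gamma$ along the orbit of $q^+$, jump to $\kappa$ at time $T$, jump to the orbit of $q^-$ at its time $-T$, and continue to $\Gamma$. Both jumps tend to zero as $T\to\infty$. So (H1), applied to $\hK_0$, gives an orbit with the required properties for large $k$. This contradiction proves the claim.

\emph{Step 4: short excursions.} Consider the $Y'$-orbit segments that avoid $W_0$, spend at most time $\ell+1$ outside $V$, and go from $W$ to $W$, from $W$ to $\si$, or from $\si$ to $W$. Their lengths are uniformly bounded. By the Arzel\`a--Ascoli theorem, we can choose finitely many of them so that each such segment is $\eps/2$-followed by a chosen one of the same kind.

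Move the chosen segments slightly, within their kinds, so that apart from $\si$ they are disjoint from one another and from $K_0$. This is possible since $s,u\geq2$ and $\dim K_0<2$. We also arrange that $\xi\neq0$ near $\si$ on the segments ending at $\si$, and $w\neq0$ on those starting there.

On a segment ending at $\si$, the vector $x/|\xi|^N$ is eventually constant. Assign to each such segment its own phase $\psi_i$, with the appropriate sign, outside the phases of $K_0$. Choose $g_1$ supported near these phases so that $(g+g_1)(\psi_i)$ is that constant vector and $d(g+g_1)(\psi_i)\neq0$. For the model with $g+g_1$, the end of the segment is then the image of an orbit in $W^s(P)$ along which $\Pi$ is an immersion. A segment starting at $\si$ has the corresponding property because $w\neq0$.

Join the free ends of all the chosen segments to $\Gamma$ as in Step 2, avoiding $K_0$, and match the germs transversally. On a segment from $W$ to $W$, use any transported germ. Choose a compact set $W_1\subset W$ with connected interior, such that this interior contains $W_0$ and these new changes.

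Decrease $\de$ so that the following holds. Every excursion that avoids $\inte W_1$, has its finite endpoints in $W_1$, and spends at most time $\ell$ outside $V$ is $2\eps$-followed by a finite chain of chosen segments and orbits of $K$, joined at $\si$. This is possible by compactness. Indeed, as $\de\to0$ these excursions accumulate on chains of the segments considered above and of loops at $\si$ that avoid $B$, and such loops lie in $K$.

Now make the perturbation of Lemma \ref{phase}, with $C^0$-size less than $\de/2$ and $C^r$-size as small as we wish. It vanishes along the chosen segments, and it does not alter the germs just matched. These segments have become good connections for $K_0$. By Lemma \ref{complete}, they lie with $K_0$ in an admissible set $K_1$.

\emph{Step 5: the new hole.} Take a compact subset of $\inte W_1$ whose interior contains $B_1$ and all the changes made in $W$. An orbit avoiding that interior is an orbit of $Y'$, perturbed as in Lemma \ref{phase}, and it avoids $B$. If that perturbation is small enough, the orbit stays in the fixed isolating neighborhood of $K$ given by Lemma \ref{phase}, and hence lies in $K$.

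So Lemma \ref{block}, applied in $\inte W_1$, gives a hole for $K_1$. Shrink it around $\si_*$ by a diffeomorphism $f$ supported in $\inte W_1$. Let $Y^1$, $B^1$ and $K^1$ be the images under $f$ of the vector field, the hole and $K_1$. Then (1) and (2) hold.

To prove (3), replace $\de$ by $\de/2$ and let $\gamma$ be as stated there. Consider the maximal intervals on which $\gamma$ is outside $W_1$, and retain those on which it leaves $B^*$. They form a locally finite family, and on each of them $\gamma$ is an excursion. At all other times $\gamma$ is in $B^*$.

Replace each excursion by the orbit from Step 3 or the chain from Step 4, continued to $\Gamma$ at its finite ends. At the other times, wait on $\Gamma$. We obtain a concatenation of orbits of $K_1$, joined at $\si$ or at $\Gamma$, which follows $\gamma$ within $4\eps$. The junctions can be made with arbitrarily small errors. Lemma \ref{basic}(d), applied to $K_1$, therefore gives a single orbit that $5\eps$-follows $\gamma$. Since $f$ moves points by at most $\eps$, assertion (3) follows.
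\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take any smooth vector field equal to \eqref{model}, with $g=0$, near $\si$. The set $\{\si\}$ is admissible. Lemma \ref{block}, with $W=M\setminus\{\si\}$, gives an admissible pair. After conjugation we may assume that its hole is a small ball around a point $\si_*$. Call this pair $(Y^0,B^0)$.

Apply Proposition \ref{step} repeatedly. From $(Y^k,B^k)$ and a ball $B^*_k$ we obtain $(Y^{k+1},B^{k+1})$, a set $W_k\subset B_k^*$ and a number $\de_k\leq2^{-k}$. We choose $B^*_{k+1}\subset W_k$, with $\eps_k=\diam B_k^*\to0$. Make the perturbations so small that the $Y^k$ converge in $C^r$, on compact subsets of $M\setminus\{\si_*\}$, to a field $Y^\infty$ whose only zero is $\si$, and so that
$$|Y^\infty-Y^{k+1}|<\de_k/2\quad\text{outside }B^*_{k+1}.$$
Then $Y^\infty=Y^k$ on $K^k$, and $DY^\infty(\si)$ is the linear part of \eqref{model}.

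Choose a smooth function $0<\beta\leq1$ on $M\setminus\{\si_*\}$, equal to $1$ near $\si$. Let it decay so fast at $\si_*$ that $X=\beta Y^\infty$ extends to a $C^r$-vector field with zero $r$-jet there. This gives (3).

Outside $W_k$ the function $\beta$ is bounded below. So for small $\de$, a $\de$-curve of $X$ becomes, after a change of parameter, a $\de_k$-curve of $Y^{k+1}$ outside $W_k$. By Proposition \ref{step}(3), it is $10\eps_k$-followed by an orbit in $K^{k+1}$. That orbit is a reparametrized orbit of $X$. This proves (1).

For (2), note that the forward $Y^k$-orbit of any point either enters $B^k$ or accumulates on $K^k$. Each point of $K^k$ has a local weak unstable manifold of dimension $u\geq2$, while $\dim K^k<2$. It is therefore accumulated by points of $Z^-\setminus K^k$, whose forward orbits enter $B^k$. Hence every point can be joined to $B^k$ by $\de$-curves of $Y^k$, for all $\de>0$.

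Stop these curves when they first reach $B_k^*$, and slow them down by $\beta$. They become curves for $X$ with errors tending to zero as $k\to\infty$. Since $X$ is small on $B_k^*$, they can be continued slowly to $\si_*$ with small errors. The same argument works in reversed time, using stable manifolds. Thus any two points are joined through $\si_*$ by arbitrarily long $\de$-curves of $X$, for every $\de>0$. So $X$ is chain-recurrent, and shadowing these curves shows that it is transitive.
\end{proof}

\begin{proof}[Proof of Corollary \ref{iff}]
If $2\leq s\leq n-2$, apply Theorem \ref{main}. A chain-recurrent flow has no hyperbolic sink or source, which excludes $s=0$ and $s=n$. Theorem \ref{old} excludes $s=1$ and $s=n-1$.
\end{proof}

\section{Further Discussion}

Corollary \ref{iff} settles the global problem for every manifold, every index and every finite order of differentiability. Murakami's example has three features that ours lack: it is $C^\infty$, its singularities are all hyperbolic, and it has the strong shadowing property on its chain-recurrent set. We have not obtained these in the global setting.

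Our perturbations are $C^r$-small because the normal rate $N$ is large compared with $r$. As $N$ is fixed throughout the construction, the method does not give a $C^\infty$-flow.

\begin{question}
Can a chain-recurrent $C^\infty$-flow with a hyperbolic singularity have the global shadowing property?
\end{question}

The singularity $\si_*$ is what allows arbitrary changes inside the hole. We saw that some non-hyperbolic singularity is unavoidable on four-manifolds of negative Euler characteristic, but we know no obstruction in the remaining cases.

\begin{question}
Is there a chain-recurrent flow with the global shadowing property whose singular set is non-empty and consists of hyperbolic singularities?
\end{question}

Finally, Lemma \ref{tame} shortens the passages near $\si$, and the waiting at the stations changes the time spent near $\si_*$. Both use the freedom of arbitrary reparametrizations.

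\begin{question}
Does Theorem \ref{main} hold for the strong shadowing property, in which the slopes of the reparametrization must be close to one?
\end{question}

\end{document}
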